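# Exact statistics of charm quark energy loss in a clumpy color string medium

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate analytically the momentum loss of a charm quark crossing $N$ overlapping color strings. For arbitrary local collisional and radiative rates, we obtain the mean and the variance at every $N$ and separate the variance exactly into emission, path and clump contributions. If the rate grows as $k^\gamma$ with the local overlap $k$, the clump fluctuations of a quark that traverses the whole medium undergo a transition at $\gamma=1/2$. Above this value they are Gaussian and originate in the dense core. Below it they originate in the halo and follow an explicit non-Gaussian law with variance proportional to $\zeta(2-2\gamma)$. The energy-density prescriptions $\varepsilon\propto k$ and $\varepsilon\propto\sqrt k$ fall into different regimes, but in both the clumps become negligible compared with path fluctuations at large $N$. This changes if the random color orientation of each string is retained. The mean loss then stays within 11% of the $\varepsilon\propto k$ value at every $N$, while the clump variance is of the same order as the path variance.

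## 1. Introduction

Soft production in high-energy proton-proton (p+p) collisions is often modeled by color flux tubes of finite radius. Where several tubes overlap, their fields add as random color vectors [4,5]. Prokhorova, Shi and Andronov [1–3] matched the energy density of $k$ overlapping strings to that of a gluon gas, using either $\varepsilon\propto k$ or $\varepsilon\propto\sqrt k$, and propagated charm quarks through the resulting medium. Their simulation [1] shows that the linear prescription gives the larger loss and that the gap widens with the number of strings. It also gives broader loss distributions, which they relate to stronger hot spots. However, these distributions mix the effect of hot spots with those of the path geometry and of random gluon emission.

The role of hot spots has also been studied in nuclear collisions, where quenching was found to be reduced [6], nearly unchanged [7] or enhanced [8,9]. Path-length and emission fluctuations were treated in Refs. [10,11], and fluctuating small-system geometries in Ref. [12]. Hot-spot and color fluctuations were separated analytically for initial eccentricities in Ref. [13]. We are not aware of an exact treatment of energy loss in the string medium, where the rate depends nonlinearly on a small random integer.

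In this work, we give such a treatment. It replaces the sampling of string configurations by explicit formulas, gives the large-$N$ laws behind the trends of Ref. [1], and shows when the clumps matter. We also remove the need to choose between the two prescriptions by calculating the loss in the fluctuating color field itself. The probabilistic tools are classical: the Hoeffding expansion [14], the Efron–Stein inequality [15], Rényi's representation of order statistics [16] and Kibble's bivariate gamma law [17].

Section 2 defines the model, Section 3 contains the results and their proofs, and Section 4 summarizes them and their limitations.

## 2. Model framework

### 2.1 Hard sector

As in Ref. [1], the quark is created at a transverse point $\mathbf x$ with probability density proportional to the number of strings covering that point. It moves along $\mathbf y(t)=\mathbf x+t\mathbf e$, where $\mathbf e$ is an isotropic unit vector and $0\le t\le t_{\max}\le\infty$ is the distance traveled.

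Equivalently, one chooses a *parent* string at random and then chooses $\mathbf x$ uniformly inside it. We call the triple $\xi=(\text{parent center},\mathbf x,\mathbf e)$ the *path*. The other $M=N-1$ strings are independent of $\xi$.

### 2.2 Soft sector

The strings are static disks of radius $r_0$. Their centers are independent and Gaussian, with width $\sigma$ in each coordinate. Reference [2] uses $r_0=0.25$ fm, $\sigma=0.5$ fm and $t_{\max}=1.5$ fm. Let $U(\mathbf y)$ be the probability that one string covers $\mathbf y$. Its maximum is

$$u_0=U(0)=1-e^{-a},\qquad a=r_0^2/2\sigma^2 .$$

Let $h(t)$ and $\chi_i(t)$ be the indicators that the parent and the $i$-th other string cover $\mathbf y(t)$. The overlap seen by the quark is

$$k(t)=h(t)+K(t),\qquad K(t)=\sum_{i=1}^M\chi_i(t).$$

At fixed $\xi$ we define

$$u(t)=U(\mathbf y(t)),\quad m(t)=Mu(t),\quad u(t,s)=\mathbb E\,\chi_1(t)\chi_1(s),\quad c(t,s)=u(t,s)-u(t)u(s).$$

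Thus $K(t)$ has the binomial law $\mathrm{Bin}(M,u(t))$, and $u(t,s)$ is the Gaussian weight of the intersection of two disks. Below, $\mathbb E$ and the root-mean-square norm $\|\cdot\|$ refer to fixed $\xi$. The brackets $\langle\cdot\rangle$ include the average over $\xi$. The symbol $C$ denotes constants independent of $N$.

### 2.3 Hard-soft interactions

#### 2.3.1 Elastic interactions

The collisional loss is a drag $b_{\rm el}(t,k)$, for example the finite-mass Thoma–Gyulassy rate [2,18] at the local temperature $T_k$.

#### 2.3.2 Inelastic interactions

Gluons carrying momentum $\omega$ are emitted at a rate $\Lambda(t,k;d\omega)$, for example the DGLV rate [19] with the charm mass and local Debye mass. We use the standard approximation of independent emissions evaluated at the initial quark momentum [20]. The generator of Ref. [1] instead updates the momentum and resets the formation time after each emission; that case is treated in Theorem 3.

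Given the strings and the path, the loss $\Delta p$ has mean $F$ and variance $D$:

$$F=\int_0^{t_{\max}}b(t,k(t))\,dt,\qquad D=\int_0^{t_{\max}}d(t,k(t))\,dt, \tag{1}$$

where $b=b_{\rm el}+\int\omega\,\Lambda$ and $d=\int\omega^2\Lambda$. We assume only that the rates vanish at $k=0$ and grow at most polynomially in $t$. Time integrals run over $[0,t_{\max}]$ unless indicated.

For closed forms and large-$N$ laws we take

$$b(t,k)=B\,t^\beta k^\gamma,\qquad \beta\ge0,\quad 0<\gamma\le1 . \tag{2}$$

Up to logarithms, the drag scales as $T^2$ and the radiative rate as $T^3$, with $T\propto\varepsilon^{1/4}$. The linear prescription therefore has $\gamma=1/2$ for collisions and $\gamma=3/4$ for radiation. The square-root prescription has half these exponents and the same $B$. The drag has $\beta=0$. Radiation has $\beta=1$ for long formation times [21] and $\beta=0$ for short ones.

## 3. Results

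### 3.1 Average momentum loss

Let $R$ be the ratio of the mean losses for $\varepsilon\propto k$ and $\varepsilon\propto\sqrt k$.

**Theorem 1.**

(a) *For any rates and any $N$,*

$$\langle\Delta p\rangle=\Big\langle\int dt\sum_{j=0}^M\binom Mj u^j(1-u)^{M-j}\,b(t,h+j)\Big\rangle . \tag{3}$$

(b) *For the rate (2), $N^{-\gamma}F$ converges in mean square to $BL_\gamma$, where $L_\gamma(\xi)=\int t^\beta u^\gamma dt$. Hence, with $\gamma$ the exponent of the linear prescription,*

$$R\sim N^{\gamma/2}\,\langle L_\gamma\rangle/\langle L_{\gamma/2}\rangle .$$

(c) *For $\beta=1$, $t_{\max}=\infty$ and any $N$,*

$$1\le\frac{\langle\Delta p\rangle}{B\sigma^2Z_\gamma}\le\frac{e^a-1}{a},\qquad Z_\gamma=\sum_{j=1}^N j^{\gamma-1}\,\mathbb P\big[\mathrm{Bin}(N,u_0)\ge j\big]. \tag{4}$$

*Proof.* Part (a) follows from Eq. (1) and the binomial law of $K(t)$.

For (b), $(k/N)^\gamma\to u^\gamma$ in mean square at each $t$. Since $k\le N$, Jensen's inequality gives $\|(k/N)^\gamma\|\le(h+u)^{\gamma/2}$. The integral of $t^\beta(h+u)^{\gamma/2}$ is bounded by a polynomial in $|\mathbf x|$, and $\mathbf x$ has Gaussian tails. Minkowski's inequality and dominated convergence give the claim.

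For (c), set $\sigma=1$. Since $t\,dt\,d\phi=d^2y$, the average of $F$ over directions is $(B/2\pi)\int d^2y\,k(\mathbf y)^\gamma$ for every event and every production point. Therefore

$$\langle\Delta p\rangle=B\int_0^\infty r\,dr\;\mathbb E\,\mathrm{Bin}(N,U(r))^\gamma .$$

In terms of modified Bessel functions,

$$U(r)=\int_0^{r_0}s\,e^{-(r^2+s^2)/2}I_0(rs)\,ds,\qquad U'(r)=-r_0\,e^{-(r^2+r_0^2)/2}I_1(rr_0).$$

Using $r_0I_1(rr_0)=r\int_0^{r_0}sI_0(rs)\,ds$, we find $r\,dr=\lambda(r)\,|dU|/U$ with

$$\lambda(r)=\frac{\int_0^{r_0}s\,I_0(rs)\,e^{(r_0^2-s^2)/2}\,ds}{\int_0^{r_0}s\,I_0(rs)\,ds}.$$

Clearly $\lambda\ge1$. Since $I_0(rs)$ increases with $s$ and the exponential decreases, Chebyshev's integral inequality gives $\lambda\le\lambda(0)=(e^a-1)/a$. Equation (4) now follows from

$$\int_0^{u_0}\binom NjU^{j-1}(1-U)^{N-j}\,dU=\frac1j\,\mathbb P\big[\mathrm{Bin}(N,u_0)\ge j\big].\qquad\square$$

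The growth of $R$ seen in Ref. [1] thus becomes $N^{1/4}$ for collisions and $N^{3/8}$ for radiation. For $r_0/\sigma=1/2$ the upper bound in Eq. (4) is $1.065$. The radiative ratio for long formation times is then $Z_{3/4}/Z_{3/8}$ to within 7% at every $N$. This expression rises from $1.01$ at $N=2$ to about $1.5$ at $N=70$.

### 3.2 Event-by-event fluctuations

The law of total variance separates three sources of fluctuations:

$$\mathrm{Var}\,\Delta p=V_{\rm em}+V_{\rm path}+V_{\rm cl}, \tag{5}$$

$$V_{\rm em}=\langle D\rangle,\qquad V_{\rm path}=\mathrm{Var}_\xi(\mathbb EF),\qquad V_{\rm cl}=\big\langle\mathrm{Var}(F|\xi)\big\rangle .$$

The first two follow from the binomial sum in Eq. (3). The third measures how the loss along a given path changes when the other strings are rearranged. It is the contribution of the clumps.

Let $\nabla$ be the forward difference in $k$, and define

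$$a_n(t)=\mathbb E\,(\nabla^nb)\big(t,\,h+\mathrm{Bin}(M-n,u)\big),\qquad \rho(t,s)=\frac{c(t,s)}{\sqrt{c(t,t)\,c(s,s)}} .$$

**Theorem 2.** *For any rates and any $N$,*

$$\mathrm{Var}(F|\xi)=\sum_{n=1}^MV_n,\qquad V_n=\binom Mn\iint dt\,ds\;c(t,s)^n\,a_n(t)\,a_n(s)\ \ge0 . \tag{6}$$

*The error of truncating the sum after $l$ terms obeys*

$$0\le\sum_{n>l}V_n\le\iint dt\,ds\,|\rho(t,s)|^{l+1}\sqrt{R_l(t)R_l(s)}, \tag{7}$$

*where $R_l(t)=\mathrm{Var}\,b(t,k(t))-\sum_{n=1}^{l}\binom Mn c(t,t)^na_n(t)^2$ involves only one-point averages.*

*Proof.* Any function of one indicator satisfies $f(\chi)=\mathbb Ef+[f(1)-f(0)](\chi-u)$. Applying this to each string gives the Hoeffding expansion

$$b(t,k(t))=\sum_{S\subset\{1,\dots,M\}}a_{|S|}(t)\prod_{i\in S}\big[\chi_i(t)-u(t)\big].$$

Products over different sets $S$ are uncorrelated, even at different times. With $\alpha_n(t)=\binom Mn^{1/2}c(t,t)^{n/2}a_n(t)$, we obtain

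$$\mathrm{Cov}\big(b(t,k(t)),b(s,k(s))\big)=\sum_{n=1}^M\rho(t,s)^n\alpha_n(t)\alpha_n(s). \tag{8}$$

Integration gives Eq. (6). Each $V_n$ equals $\binom Mn\big\|\int a_n\prod_{i\le n}(\chi_i-u)\,dt\big\|^2$ and is nonnegative. At $s=t$, Eq. (8) gives $R_l=\sum_{n>l}\alpha_n^2$. The Cauchy–Schwarz inequality and $|\rho|\le1$ then give Eq. (7). $\square$

The function $u(t,s)$ also fixes the whole distribution. A disk is convex, so among times $t_1<\dots<t_n$ it covers a consecutive block. Inclusion-exclusion gives

$$\mathbb E\prod_jz_j^{K(t_j)}=\Big[1+\sum_{i\le j}\big(u_{ij}-u_{i-1,j}-u_{i,j+1}+u_{i-1,j+1}\big)(z_i\cdots z_j-1)\Big]^M, \tag{9}$$

where $u_{ij}=u(t_i,t_j)$, and $u_{ij}=0$ if an index is $0$ or $n+1$. Moreover,

$$\mathbb E\,e^{-\nu\Delta p}=\mathbb E\,e^{-\int\psi\,dt},\qquad \psi=\nu b_{\rm el}+\int(1-e^{-\nu\omega})\Lambda .$$

For finite $t_{\max}$ the exponent is bounded. Its power series then converges, and Eq. (9) supplies every term.

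For the rate (2), Theorem 1(b) gives

$$V_{\rm path}\sim B^2N^{2\gamma}\,\mathrm{Var}\,L_\gamma,\qquad V_{\rm cl}=o(N^{2\gamma}).$$

At large $N$, the width of $F$ is therefore that of a smooth medium.

This width is explicit for $\beta=0$, $t_{\max}=\infty$ and thin strings, $r_0/\sigma\to0$. In this limit $L_\gamma\propto e^{-\gamma x_\perp^2/2}\,\Phi(-\sqrt\gamma\,x_\parallel)$, where $x_\perp$ and $x_\parallel$ are independent standard normal variables and $\Phi$ is their distribution function. The quadrant probability of a bivariate normal law gives

$$\frac{\mathrm{Var}\,L_\gamma}{\langle L_\gamma\rangle^2}=\frac{1+\gamma}{\sqrt{1+2\gamma}}\Big(1+\frac2\pi\arcsin\frac\gamma{1+\gamma}\Big)-1 . \tag{10}$$

This is $0.29$ for $\gamma=1/2$ and $0.15$ for $\gamma=1/4$. The linear prescription thus broadens the collisional distribution even in the absence of hot spots, raising its variance by a factor of about $1.9R^2$. In contrast, if $d/b$ is constant, the emission variance rises only by a factor $R$. This accounts qualitatively for the stronger response of the collisional variance in Ref. [1].

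To quantify the clump contribution, put

$$s_\gamma(m)=\min\big(m^{1/2},\,m^{\gamma-1/2}\big).$$

**Lemma 1.** *At each time,*

$$\|k^\gamma-\mathbb Ek^\gamma\|\le s_\gamma(m), \tag{11}$$

$$\|k^\gamma-\mathbb Ek^\gamma-\gamma m^{\gamma-1}(K-m)\|\le Cm^{\gamma-1}\qquad(m\ge1). \tag{12}$$

*Proof.* The map $k\mapsto k^\gamma$ is 1-Lipschitz on the nonnegative integers, so $\mathrm{Var}\,k^\gamma\le\mathrm{Var}\,K\le m$. The inequality $|y^\gamma-1|\le|y-1|$ at $y=k/(h+m)$ gives $\mathrm{Var}\,k^\gamma\le m^{2\gamma-2}\,\mathrm{Var}\,K$. This proves Eq. (11).

Taylor's formula with integral remainder gives $|y^\gamma-1-\gamma(y-1)|\le(y-1)^2$ for $y\ge0$. Taking $y=k/m$ and using $\mathbb E(k-m)^4\le Cm^2$ proves Eq. (12). $\square$

By Minkowski's inequality,

$$\mathrm{Var}(F|\xi)\le B^2\Big(\int t^\beta s_\gamma(m)\,dt\Big)^2 .$$

A bound of the same form holds without assuming independent emissions. Consider a jump process whose state contains the quark momentum and the time since the last emission, as in Ref. [1]. Let $t_{\max}$ be finite. Suppose that raising the overlap from $k$ to $k+1$ changes the emission kernel by at most $\Lambda_0(k+1)^{\gamma-1}$ in total variation norm, uniformly in the state. This holds for a bounded rate that depends on $k$ through a density factor $k^\gamma$. At fixed $N$ it holds for any bounded rates with a suitable $\Lambda_0$.

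**Theorem 3.** *Let $O\in[0,1]$ be any function of the emission history, such as $\Delta p/p$. Let $\bar O$ be its expectation for given strings and path. Then*

$$\mathrm{Var}(\bar O|\xi)\le2\Lambda_0^2\Big(\int s_\gamma(m)\,dt\Big)^2 . \tag{13}$$

*Proof.* Let $\bar O'$ be the same expectation with string 1 removed, and let $K'=K-\chi_1$. The two jump processes can be coupled so that, until they separate, they do so at a rate at most the norm of the difference of their kernels. Hence

$$|\bar O-\bar O'|\le\Lambda_0\int\chi_1\,(1+K')^{\gamma-1}dt .$$

Here $K'\sim\mathrm{Bin}(M-1,u)$ is independent of $\chi_1$, and

$$\mathbb E(1+K')^{-2}\le2\,\mathbb E\big[(K'+1)(K'+2)\big]^{-1}\le2/m^2 .$$

Jensen's inequality gives $\mathbb E(1+K')^{2\gamma-2}\le2\min(1,m^{2\gamma-2})$. The claim follows from Minkowski's inequality and the Efron–Stein bound $\mathrm{Var}(\bar O|\xi)\le M\|\bar O-\bar O'\|^2$. $\square$

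For example, if the hypothesis holds with $\gamma=3/8$ and $\Lambda_0$ independent of $N$, the right side is $O(N^{-1/4})$. The probability of any emission pattern along a fixed path then becomes insensitive to the positions of the strings.

### 3.3 Medium geometry: core and halo fluctuations

Equation (11) suggests that dense regions dominate the fluctuations only when $\gamma>1/2$. The next theorem establishes this and gives the asymptotic constants.

**Theorem 4.** *Take the rate (2), fix the path $\xi$, and let $N\to\infty$.*

(a) *Core regime. If $\gamma>1/2$ or $t_{\max}<\infty$, then $F$ is asymptotically Gaussian and*

$$\mathrm{Var}(F|\xi)\sim\gamma^2B^2N^{2\gamma-1}\iint dt\,ds\,(ts)^\beta\,c(t,s)\,[u(t)u(s)]^{\gamma-1}. \tag{14}$$

*The relation also holds after averaging over $\xi$, so $V_{\rm cl}/V_{\rm path}$ decreases as $1/N$.*

(b) *Critical regime. If $\gamma=1/2$ and $t_{\max}=\infty$, then*

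$$\mathrm{Var}(F|\xi)\sim B^2\sigma^{2\beta+2}\times\begin{cases}\tfrac12\ln\ln N,&\beta=0,\\ (2\ln N)^\beta/(2\beta),&\beta>0.\end{cases} \tag{15}$$

(c) *Halo regime. If $\gamma<1/2$ and $t_{\max}=\infty$, then*

$$\frac{F-\mathbb EF}{B\sigma^{\beta+1}(2\ln N)^{(\beta-1)/2}}\ \longrightarrow\ \sum_{j=1}^\infty j^{\gamma-1}(E_j-1) \tag{16}$$

*in distribution, where the $E_j$ are independent exponential variables of unit mean. The variance converges to $\zeta(2-2\gamma)$.*

The limits in (b) and (c) depend on neither the path nor the string radius. The law (16) is not Gaussian: its $n$-th cumulant is $(n-1)!\,\zeta(n-n\gamma)$ for $n\ge2$.

We set $\sigma=B=1$ in the proof. Its geometric input is that a quark far from the center leaves strings but almost never enters new ones. Let $q(t)$ be the probability that the ray enters a given string after time $t$.

**Lemma 2.** *As $t\to\infty$,*

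$$-\frac{d\ln u}{dt}=t+O(1),\qquad q(t)\le Ce^{-r_0t/2}\,u(t). \tag{17}$$

*In addition, $0\le u(s)-u(t,s)\le q(t)$ for $s>t$.*

*Proof.* The gradient of $-\ln U$ at $\mathbf y$ is the mean position of a string center, given that the string covers $\mathbf y$. This lies within $r_0$ of $\mathbf y$, which proves the first relation.

Put $z=\mathbf x\cdot\mathbf e$. A string entered after $t$ has its center at a longitudinal coordinate larger than $t+z$, so $q(t)\le e^{-(t+z)^2/2}$ for large $t$. On the other hand, every center within $r_0/4$ of $\mathbf y(t)-\frac34r_0\mathbf e$ covers $\mathbf y(t)$. Therefore $u(t)\ge C^{-1}e^{-(t+z-r_0/2)^2/2}$. Dividing proves the second relation.

Finally, a string that covers $\mathbf y(s)$ but not $\mathbf y(t)$ is entered after $t$. $\square$

*Proof of Theorem 4(a).* Multiply the remainder in Eq. (12) by $M^{1/2-\gamma}$. Its norm tends to zero at each $t$, and by Eq. (11) it never exceeds $2u^{\gamma-1/2}$. Under either hypothesis, $t^\beta u^{\gamma-1/2}$ is integrable. Hence

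$$F-\mathbb EF=\gamma M^{\gamma-1}\sum_{i=1}^M\int t^\beta u^{\gamma-1}(\chi_i-u)\,dt+o(M^{\gamma-1/2})$$

in mean square. The summands are independent and identically distributed, with finite nonzero variance. This gives the Gaussian limit and Eq. (14).

To average over $\xi$, we use the dominating function $(\int t^\beta u^{\gamma-1/2}dt)^2$. For $\gamma\ge1/2$ it is polynomially bounded in $|\mathbf x|$. For $\gamma<1/2$ and finite $t_{\max}$ it is at most $Ce^{(1-2\gamma)(|\mathbf x|+t_{\max}+r_0)^2/2}$. In both cases it is integrable against the density of $\mathbf x$, which is at most $Ce^{-(|\mathbf x|-r_0)^2/2}$. $\square$

For the other two parts, let $t_N$ be the largest solution of $m(t)=1$. It marks the edge of the medium, and Eq. (17) gives $t_N\sim\sqrt{2\ln N}$.

*Proof of Theorem 4(b).* Write

$$\mathrm{Var}(F|\xi)=2\int_0^\infty t^{2\beta-1}J(t)\,dt,\qquad J(t)=t\int_t^\infty(s/t)^\beta\,\mathrm{Cov}\big(\sqrt{k(t)},\sqrt{k(s)}\big)\,ds .$$

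Since $|c(t,s)|\le u(s)$, we have $|\rho|\le\sqrt{u(s)/u(t)}/(1-u_0)$. Equations (8) and (11) therefore bound the covariance in absolute value by

$$C\sqrt{u(s)/u(t)}\;\min\big(1,\sqrt{m(t)}\big).$$

Fix a large $t_0$ and put $s=t+v/t$. For $t\ge t_0$, Eq. (17) gives $u(s)/u(t)\le e^{-v/2}$, so $|J(t)|\le C\min(1,\sqrt{m(t)})$. The region $t<t_0$ contributes $O(1)$ to the variance, and the region $t>t_N-1$ contributes $O(t_N^{2\beta-1})$. Both are negligible compared with Eq. (15).

On $[t_0,t_N-1]$, $m(t)$ tends to infinity uniformly. At fixed $v$, Eq. (12) gives the covariance as

$$\frac{c(t,s)}{4\sqrt{u(t)u(s)}}+o(1).$$

By Lemma 2, the first term tends to $\frac14e^{-v/2}$ as $t\to\infty$. Dominated convergence shows that $J$ is uniformly as close to $1/2$ as desired on this interval, once $t_0$ and then $N$ are large. Thus $\mathrm{Var}(F|\xi)\sim\int_1^{t_N}t^{2\beta-1}dt$, which is Eq. (15). $\square$

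*Proof of Theorem 4(c).* Substituting $t=t_N-v/t_N$ gives

$$t_N^{1-\beta}(F-\mathbb EF)=\int_{-\infty}^{t_N^2}(t/t_N)^\beta\,\big(k^\gamma-\mathbb Ek^\gamma\big)\,dv .$$

For large $N$, Eq. (17) implies $m\le e^{v/2}$ for $v\le0$ and $m\ge e^{v/6}$ for $0\le v\le t_N^2$. Because $\gamma<1/2$, Eq. (11) bounds the norm of the integrand by $Ce^{-\delta|v|}$ with some $\delta>0$. The region $|v|>A$ thus contributes at most $Ce^{-\delta A}$ in norm, uniformly in $N$.

On $|v|\le A$ we have $h=0$, $t/t_N\to1$ and $m\to e^v$. Replace $K(t)$ by the number $K^*(t)$ of strings whose exit point lies beyond $t$. The difference is binomial with mean $Mq(t)\to0$, so the error vanishes in mean square.

The exit points are independent and identically distributed. Hence the process $K^*$ has the law of $\#\{i:W_i<u+q\}$, with $W_i$ independent and uniform on $[0,1]$. Since $M(u+q)\to e^v$, it converges to $\Pi(e^v)$, where $\Pi$ is a unit-rate Poisson process. All its moments on $|v|\le A$ remain bounded. Letting $N\to\infty$ and then $A\to\infty$, we obtain convergence in distribution, and of the variance, to

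$$Y=\int_{-\infty}^\infty\big[\Pi(e^v)^\gamma-\mathbb E\,\Pi(e^v)^\gamma\big]\,dv .$$

To identify $Y$, apply the same argument to $K^\circ(v)=\#\{i:MW_i<e^v\}$ on $v\le\ln M$. Its centered integral has the same limit. Now $K^\circ=j$ on an interval of length $\ln(W_{(j+1)}/W_{(j)})$, where the $W_{(j)}$ are the ordered values and $W_{(M+1)}=1$. By Rényi's representation [16], these lengths are jointly distributed as $E_j/j$. Thus $\int(K^\circ)^\gamma dv$ has the law of $\sum_{j\le M}j^{\gamma-1}E_j$. After centering, this sum converges in mean square for $\gamma<1/2$, which proves Eq. (16). $\square$

The $j$-th term of Eq. (16) is the loss fluctuation in the outer layer covered by exactly $j$ strings. For $\varepsilon\propto\sqrt k$, the clump noise of a quark that leaves a dense system thus comes from the last strings it crosses, not from the hottest spots.

### 3.4 Color fluctuations

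Both prescriptions assign a definite energy density to a given overlap. In the underlying picture [3–5], however, the fields add with random orientations, and the linear prescription results from averaging over them before the loss is calculated [3]. We now keep these orientations.

Give each string an independent uniform unit vector $\mathbf n_i$ in the eight-dimensional color space. The energy density in units of that of one string is

$$\kappa(t)=\Big|h(t)\,\mathbf n_0+\sum_{i=1}^M\chi_i(t)\,\mathbf n_i\Big|^2 .$$

Let $F_c=B\int t^\beta\kappa^\gamma dt$, and let $F$ be the result of the linear prescription with the same $\gamma$.

**Theorem 5.** *For every string configuration and path, the color average of $F_c$ lies between $(4/5)^{1-\gamma}F$ and $F$. As $N\to\infty$, for finite or infinite $t_{\max}$,*

$$\frac{\mathrm{Var}(F_c|\xi)}{B^2N^{2\gamma}}\to g_\gamma^2\iint dt\,ds\,(ts)^\beta[u(t)u(s)]^\gamma\left[{}_2F_1\!\Big(-\gamma,-\gamma;4;\frac{u(t,s)^2}{u(t)u(s)}\Big)-1\right], \tag{18}$$

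*where $g_\gamma=\Gamma(4+\gamma)/[4^\gamma\Gamma(4)]$. The limit is strictly positive and may be averaged over $\xi$.*

*Proof.* At a point covered by $k$ strings, $\kappa=k+2\sum_{i<j}\mathbf n_i\cdot\mathbf n_j$. The scalar products are centered and uncorrelated, with variance $1/8$. The color averages are therefore

$$\overline\kappa=k,\qquad\overline{\kappa^2}=k^2+\tfrac14k(k-1)\le\tfrac54k^2 .$$

Hölder's and Jensen's inequalities give

$$\overline\kappa^{\,2-\gamma}\big/\big(\overline{\kappa^2}\big)^{1-\gamma}\le\overline{\kappa^\gamma}\le\overline\kappa^{\,\gamma},$$

which proves the first claim.

The vectors $M^{-1/2}\sum_i\chi_i(t)\mathbf n_i$ at two times converge jointly to Gaussian vectors with covariance $u(t,s)/8$ per component. Their moments of every order are bounded, so the moments of $\kappa/N$ converge as well. For standard Gaussian vectors $\mathbf Z,\mathbf Z'\in\mathbb R^8$ with componentwise correlation $\varrho$, Kibble's law [17] gives

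$$\mathbb E\,|\mathbf Z|^{2\gamma}|\mathbf Z'|^{2\gamma}=\big(\mathbb E|\mathbf Z|^{2\gamma}\big)^2\,{}_2F_1(-\gamma,-\gamma;4;\varrho^2),\qquad\mathbb E|\mathbf Z|^{2\gamma}=8^\gamma g_\gamma .$$

This yields the integrand of Eq. (18). The bound $\|(\kappa/N)^\gamma\|\le[\frac54(h+u)]^{\gamma/2}$ justifies integration over $t$, $s$ and $\xi$, as in Theorem 1(b). The hypergeometric series has nonnegative coefficients and begins $1+\gamma^2\varrho^2/4$, so the limit is positive. $\square$

The mean loss is thus at least 89% (collisional) or 94% (radiative) of the linear-prescription value, for any geometry and any $N$. The variance behaves differently. The linear prescription underestimates $V_{\rm cl}$ at large $N$ by a factor of order $N$ in the core regime. Table 1 collects the results.

**Table 1.** Large-$N$ behavior of $\mathrm{Var}(F|\xi)/B^2$. Entries marked $\propto$ have the coefficients given in Eqs. (14) and (18).

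| Channel | $t_{\max}$ | $\varepsilon\propto\sqrt k$ | $\varepsilon\propto k$ | Random color |
|---|---|---|---|---|
| Collisional | $\infty$ | $\zeta(3/2)\,\sigma^2/(2\ln N)$ | $\frac12\sigma^2\ln\ln N$ | $\propto N$ |
| Collisional | finite | $\propto N^{-1/2}$ | $\propto N^0$ | $\propto N$ |
| Radiative, $\beta=1$ | $\infty$ | $\zeta(5/4)\,\sigma^4$ | $\propto N^{1/2}$ | $\propto N^{3/2}$ |
| Radiative, $\beta=1$ | finite | $\propto N^{-1/4}$ | $\propto N^{1/2}$ | $\propto N^{3/2}$ |

## 4. Conclusions

We have obtained the mean and the variance of the charm momentum loss in a static string medium for any number of strings and any local rates. The contribution of the clumps is a finite sum of nonnegative terms with an explicit truncation bound.

For power-law rates and a quark that traverses the whole medium, this contribution moves from the core to the halo at $\gamma=1/2$, and we have found the limit law on both sides. With either deterministic prescription, it is asymptotically negligible compared with path fluctuations. The broader distributions of the linear prescription persist in the smooth limit, so they are not by themselves evidence of hot spots. Clumps do survive at high multiplicity when the color orientations are retained. In that classical field model, the linear prescription is accurate for the mean loss but not for its fluctuations.

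These results have definite limits. The exact formulas assume independent static strings, local rates and independent emissions. For a generator with momentum updates and formation-time reset, we have proved only the bound (13). The large-$N$ laws use the rate (2) and presuppose a loss small compared with the quark momentum. Their logarithmic regimes set in slowly, so Eqs. (3) and (6) should be used for $N\lesssim100$. We have not evaluated these integrals with the full DGLV kernel. Doing so would determine the share of the clumps in the distributions of Ref. [1].
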